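\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wot}{\mathbin{\widehat\otimes}}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
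\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Periods for unitary groups]{Uniqueness of Bump--Friedberg periods and Jacquet--Shalika periods for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V=V_0\oplus V_1$ be a skew-Hermitian space over a quadratic extension of local fields of characteristic zero. We prove multiplicity one for the periods of irreducible representations of $\U(V)$ against a Weil representation of $\U(V_0)$ and a character of $\U(V_0)\times\U(V_1)$. The dimensions and the character are arbitrary. Once they are fixed, at most one isometry class of $V_0$ carries a non-zero period. We deduce the same two statements for the Jacquet--Shalika periods of quasi-split unitary groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of local fields of characteristic zero, with conjugation $z\mapsto\bar z$, norm $\Nm$ and norm one group $E^1$. Fix $\iota\in E^\times$ with $\bar\iota=-\iota$, a non-trivial unitary character $\psi$ of $F$, and a character $\mu$ of $E^\times$ extending the quadratic character of $F^\times$ attached to $E/F$. Every non-degenerate skew-Hermitian $E$-space $W$ then has a Weil representation $\omega_W$ of $\U(W)$.

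Suppose that $W=X\oplus W_0\oplus X^*$, where $X,X^*$ are isotropic and in duality, and their orthogonal complement $W_0$ has dimension at most one. Let $N$ be the unipotent radical of the stabilizer of $X$, and let $Z\subset N$ be the subgroup acting trivially on $X\oplus W_0$. The unitary characters $\psi_\beta$ of $Z$ are indexed by the Hermitian forms $\beta$ on $X$. For non-degenerate $\beta$, put $B=(X,\beta)$ and define the Shalika subgroup
\[
 S_\beta:=\U(B)\ltimes N .
\]
It has a representation $\nu_\beta$, given as follows. If $W_0=0$, then $N=Z$ and $\nu_\beta:=\omega_B\otimes\psi_\beta$, where $B$ is made skew-Hermitian by means of $\iota$. If $\dim W_0=1$, then $\nu_\beta$ is $\omega_{B\otimes W_0}$, on which $N$ acts by the Heisenberg representation with central character $\psi_\beta$.

\begin{introtheorem}\label{A}
Let $\pi$ be an irreducible representation of $\U(W)$ and let $\chi$ be a character of $E^1$. Then
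\[
 \sum_\beta\dim\Hom_{S_\beta}(\pi\wot\overline{\nu_\beta},\chi\circ\det)\le1,
\]
where $\beta$ runs over the isometry classes of non-degenerate Hermitian forms on $X$.
\end{introtheorem}

Irreducible representations are smooth and admissible. If $F=\R$, they are Casselman--Wallach representations, all homomorphisms are continuous, and $\wot$ is the completed projective tensor product. Otherwise $\wot$ is the algebraic tensor product.

When $E$ is replaced by $F\times F$, the functionals in Theorem \ref{A} become those behind the exterior square integrals of Jacquet and Shalika \cite{JS}. We obtain Theorem \ref{A} from the corresponding statement for the integrals of Bump and Friedberg \cite{BF}. Fix characters $\chi_0,\chi_1$ of $E^1$. For an orthogonal decomposition $V=V_0\oplus V_1$ of a skew-Hermitian space, put
\begin{equation}\label{omega}
 H:=\U(V_0)\times\U(V_1),\qquad
 \omega:=\bigl(\omega_{V_0}\otimes(\chi_0\circ\det)\bigr)\boxtimes(\chi_1\circ\det).
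\end{equation}

\begin{introtheorem}\label{B}
Let $\pi$ be an irreducible representation of $\U(V)$ and let $0\le p\le\dim V$. Then
\[
 \sum_{V_0}\dim\Hom_{H}(\pi\wot\omega,\C)\le1,
\]
where $V_0$ runs over the isometry classes of non-degenerate subspaces of $V$ of dimension $p$.
\end{introtheorem}

Chen, Sun and Weng \cite{CSW}, following \cite{BZSV}, raise the problem of deciding which periods attached to hyperspherical spaces have multiplicity one. Theorems \ref{A} and \ref{B} answer it for the unitary forms of the exterior square families, in every rank; see \cite{MWZ} for the split forms. They add disjointness across the rational forms of the subgroup. We do not determine when the sums equal one.

If $V_0$ or $V_1$ has dimension at most one, each single summand in Theorem \ref{B} can be bounded using \cite{AGRS,SZ} and the theta correspondence with $\U(1)$. We know of no earlier result in general. Linear periods of general linear groups are treated in \cite{JR,AG,CS,LLX}, Asai Rankin--Selberg periods in \cite{CSW}, and the unitary Ginzburg--Rallis model in \cite{GMZ}.

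An \emph{anti-isometry} of $V$ is a conjugate-linear bijection $\delta$ with $\la\delta u,\delta v\ra=\la v,u\ra$. Choose one with $\delta^2=1$ that preserves $V_0$ and $V_1$. It is implemented on $\omega$ by an anti-unitary operator $J$ (Section \ref{weil}). Let $V=V_0'\oplus V_1'$ be a second decomposition with $\dim V_0'=\dim V_0$, and define $H',\omega'$ as in \eqref{omega}.

\begin{introtheorem}\label{C}
Let $T$ be a tempered generalized function on $\U(V)$, with values in the sesquilinear forms on $\omega\times\omega'$, such that
\begin{equation}\label{equiv}
 T(h'gh^{-1};h\phi,h'\phi')=T(g;\phi,\phi'),\qquad h\in H,\ h'\in H'.
\end{equation}
If $V_0$ and $V_0'$ are not isometric, then $T=0$. If $V_0=V_0'$, then
\[
 T(g;\phi,\phi')=T(\delta g^{-1}\delta;J\phi',J\phi).
\]
\end{introtheorem}

Let $m(V_0)$ denote the summand in Theorem \ref{B}, and put
\[
 m^\vee(V_0):=\dim\Hom_H(\pi^\vee\wot\overline\omega,\C).
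\]
Conjugation by $\delta$ takes $\pi$ to $\pi^\vee$ \cite{MVW,LST} and $\omega$ to $\overline\omega$, so $m^\vee=m$. The vector-valued Gelfand--Kazhdan criterion \cite[Section 1]{CSW} states that the symmetry of all $T$ in Theorem \ref{C} implies $m(V_0)m^\vee(V_0)\le1$, and that the vanishing of all $T$ implies $m(V_0)m^\vee(V_0')=0$. Hence Theorem \ref{C} implies Theorem \ref{B}.

The method for Theorem \ref{C} is that of Chen and Sun \cite{CS}, which builds on \cite{JR,AG}. One uses an anti-involution that preserves every character of $H$, descends through graded Hermitian modules, and tracks the contribution of the twist to the degree of homogeneity along each nilpotent orbit. Two things change here. First, some closed double cosets need not be preserved by the anti-involution, and we show that the Weil representations exclude them from the support. Second, the twist is infinite-dimensional. All its exponents turn out to have the favorable sign, so no character has to be omitted.

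After linearization, Theorem \ref{C} rests on a theorem of \cite{AGRS,SZ} and three further assertions.

\begin{introtheorem}\label{D}
{\rm(a)} Every $H$-invariant tempered generalized function $f$ on $\Hom_E(V_0,V_1)\times V_0$ satisfies $f(\delta x\delta,\delta v)=f(x,v)$.

{\rm(b)} Assume that $\dim V_0=\dim V_1\ge1$. Put $R=H$ and $\fs=\Hom_E(V_0,V_1)$, and let $\Omega$ be a twist of $\omega_{V_0}\wot\overline{\omega_{V_1}}$ by a character of $R$. If an $R$-equivariant tempered $\Omega^*$-valued generalized function on $\fs$ and its Fourier transform are both supported in the null cone, then it is zero.

{\rm(c)} Let $W$ be skew-Hermitian of dimension at least two, let $q\in F^\times\setminus\Nm(E^\times)$, and let $qW$ be $W$ with its form multiplied by $q$. Then the conclusion of {\rm(b)} holds for $R=\U(W)$, $\fs=\mathfrak{su}(W)$ and $\Omega=\omega_W\wot\overline{\omega_{qW}}$.
\end{introtheorem}

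The proof of (a) adapts the shearing argument of \cite{AGRS} when $F$ is non-archimedean. When $F=\R$, it uses a Gaussian argument of the kind employed by Li, Xiao and Yu \cite{LXY} for complex symmetric pairs.

Section 2 sets up the linear models that occur in the descent. Section 3 proves a vanishing theorem for them, together with Theorem \ref{D}. Theorem \ref{C} follows in Section 4. Section 5 derives Theorem \ref{A} from Theorem \ref{B} by theta correspondence, in the manner of \cite{CG,GZ}.

\section{Graded skew-Hermitian modules}

Forms are linear in the first variable, and $x^*$ denotes the adjoint of $x$.

\subsection{Weil representations and anti-isometries}\label{weil}

We use the smooth model of $\omega_W$, with the splitting of \cite{Ku,HKS}. The Heisenberg operators are written $\rho(w)$, $w\in W$. We need four standard facts.

\smallskip
(W1) The formation of $\omega_W$ takes orthogonal sums to tensor products. If $W$ comes by restriction of scalars from a space over $E'=F'\otimes_FE$, then $\omega_W$ restricts to the Weil representation of the unitary group over $E'$, formed with $\psi\circ\tr_{F'/F}$ and $\mu\circ\Nm_{E'/E}$. The conjugate $\overline{\omega_W}$ is the Weil representation of $W^-$, the space with the opposite form, formed with $\mu^{-1}$. These assertions follow from the definition of the splitting by restriction from $\U(W\oplus W^-)$, where it is determined by the character $\mu(\det)|\det|_E^{1/2}$ of the Siegel parabolic subgroup.

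(W2) For an anti-isometry $\delta$ there is an anti-unitary operator $J$, unique up to a scalar of modulus one, such that
\[
 J\rho(w)=\rho(\delta w)J,\qquad J\omega_W(h)=\omega_W(\delta h\delta^{-1})J .
\]
The second identity persists after twisting by a unitary character of $\det h$.

(W3) The map $\phi\otimes\phi'\mapsto(w\mapsto(\rho(w)\phi,\phi'))$ is an isomorphism from $\omega_W\wot\overline{\omega_W}$ onto the Schwartz space $\CS(W)$.

(W4) If $W,W'$ are non-isometric lines, no character of $E^1$ occurs in both $\omega_W$ and $\omega_{W'}$. This is due to Moen and Rogawski (see \cite[Section 3.1]{GGP}), and is elementary for $F=\R$.

\smallskip
We also use the Lie algebra form of the classical multiplicity one theorems. It is proved in \cite{AGRS} for non-archimedean fields and in \cite{SZ} for archimedean fields.

\begin{thm}\label{agrs}
Let $E'$ be a quadratic \'etale algebra over a local field of characteristic zero. Let $W$ be a skew-Hermitian $E'$-space with an anti-isometry $\delta$. Every $\U(W)$-invariant tempered generalized function on $\fu(W)\times W$ is invariant under $(X,v)\mapsto(-\delta X\delta^{-1},-\delta v)$.
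\end{thm}

\subsection{Vector-valued generalized functions}

Let $\mathcal X$ be the set of $F$-points of a smooth variety, with an algebraic action of the group $R$ of $F$-points of a linear algebraic group. Let $\Omega$ be a smooth representation of $R$, Fr\'echet and of moderate growth if $F=\R$. An $\Omega^*$-valued generalized function $T(x;\Phi)$ on $\mathcal X$ is a bilinear form on the product of $\Omega$ with the space of Schwartz densities on $\mathcal X$, continuous if $F=\R$. Thus all our generalized functions are tempered. We call $T$ equivariant if $T(rx;r\Phi)=T(x;\Phi)$ for $r\in R$.

\begin{lem}\label{pull}
Let $j:\mathcal X_1\to\mathcal X$ be a morphism such that $(r,x)\mapsto rj(x)$ is a submersion. Every equivariant $T$ has a unique pull-back $j^*T$ with $T(rj(x);r\Phi)=j^*T(x;\Phi)$. Its support is $j^{-1}(\operatorname{supp}T)$.
\end{lem}

\begin{proof}
Pull $T$ back to $R\times\mathcal X_1$ and substitute $r\Phi$ for $\Phi$. By moderate growth, this substitution is an automorphism of the space of $\Omega$-valued Schwartz densities. The result is invariant under left translation by $R$, hence independent of $r$.
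\end{proof}

We need Bruhat's description of the leading transverse term \cite{Br}; see \cite{KV} for the vector-valued setting. For non-archimedean $F$ it is Frobenius reciprocity \cite{Be}.

\begin{lem}\label{bruhat}
Let $T$ be equivariant, and suppose that the orbit of $e$ is open in its support. On the normal space to this orbit at $e$, there is a non-zero generalized function
\[
 T_0=\sum_{|\alpha|=k}\partial^\alpha\mathrm D_0\cdot\Lambda_\alpha,\qquad\Lambda_\alpha\in\Omega^*,
\]
that is equivariant under the stabilizer of $e$. Here $\mathrm D_0$ is the Dirac function at $0$, and $k=0$ if $F$ is non-archimedean.
\end{lem}

\subsection{Graded modules and linear models}

A graded space is a skew-Hermitian space with an orthogonal decomposition $V=V_0\oplus V_1$. Write $\omega(V)$ for the representation in \eqref{omega}. Let $\epsilon$ act by $(-1)^i$ on $V_i$. For a map $x$ between graded spaces, put $x^\theta=\epsilon x\epsilon$, and call $x$ even or odd if $x^\theta=x$ or $x^\theta=-x$.

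As in \cite{CS}, consider a finite-dimensional commutative semisimple $E$-algebra $A$ with commuting involutions $\theta$ and $*$, the first linear and the second conjugate-linear. A graded $A$-module is a graded space $V$ with a faithful action of $A$ that respects $\theta$ and $*$. Let $H_A(V)$ be the group of even $A$-linear isometries of $V$, with Lie algebra $\fh_A(V)$. Let $\fp_A(V)$ be the space of odd $A$-linear elements of $\fu(V)$. We drop the subscript when $A=E$.

Call $A$ simple if the algebra $F'$ of elements fixed by $\theta$ and $*$ is a field. Every $A$ is a product of simple ones. If $A$ is simple, its even part is $E':=F'\otimes_FE$, and there are two possibilities. Either $A=E'$, and we call $A$ \emph{real}. Or $A=E'\oplus E'y$ with $y$ odd, $y^*=-y$ and $y^2\in F'^\times$, and we call $A$ \emph{complex}. In the complex case $V_1=yV_0$, and the form on $V_0$ is the trace of a unique $E'$-valued skew-Hermitian form.

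\begin{dfn}
A \emph{datum} $\fd=(A,s,V,V')$ consists of an algebra $A$ as above, an element $s\in A$ with $ss^\theta=ss^*=1$, and two graded $A$-modules, subject to the following conditions.
\begin{enumerate}
\item The set $\CB$ of $A$-linear isometries $b:V\to V'$ with $b=b^\theta s$ is non-empty.
\item Every real simple factor of $A$ equals $E$. On such a factor $s=\pm1$. If $s=-1$, the corresponding summands of $V_0$ and $V_1$ have the same dimension.
\end{enumerate}
The \emph{linear model} of $\fd$ is $M(\fd):=\CB\times\fp_A(V)$, with the action
\[
 (h',h).(b,Y):=(h'bh^{-1},hYh^{-1}),\qquad(h',h)\in H_A(V')\times H_A(V).
\]
\end{dfn}

The group $H_A(V')$ acts simply transitively on $\CB$. We consider equivariant generalized functions $T(m;\phi,\phi')$ on $M(\fd)$, with $\Omega=\omega(V)\wot\overline{\omega(V')}$.

Suppose that $V=V'$ as graded $A$-modules. There is an even anti-isometry $\delta$ with $\delta^2=1$ and $\delta\alpha=\alpha^*\delta$ for $\alpha\in A$. On a real factor, take conjugation in a homogeneous orthogonal basis. On a complex factor, take conjugation in an orthogonal $E'$-basis of $V_0$ and set $\delta(yv)=-y\delta v$. Define
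\[
 \sigma(b,Y):=(\delta b^{-1}\delta,\,-\delta bYb^{-1}\delta),\qquad
 T^\sigma(m;\phi,\phi'):=T(\sigma m;J\phi',J\phi).
\]
Then $\sigma$ is an involution of $M(\fd)$, and $\sigma((h',h).m)=(\delta h\delta,\delta h'\delta).\sigma m$. Hence $T\mapsto T^\sigma$ is a linear involution of the space of equivariant generalized functions. It does not depend on the scalar in $J$. It does not depend on $\delta$ either, since two choices differ by an element of $H_A(V)$.

\begin{dfn}\label{obs}
If $V$ and $V'$ are not isomorphic as graded $A$-modules, let $\CO(\fd)$ be the space of all equivariant generalized functions on $M(\fd)$. Otherwise identify $V'$ with $V$, and let $\CO(\fd)$ be the space of those with $T^\sigma=-T$.
\end{dfn}

By equivariance, $\CO(\fd)$ does not depend on the identification.

\begin{lem}\label{prod}
Let $\fd_1,\dots,\fd_r$ be the simple factors of $\fd$. If $\CO(\fd_i)=0$ for all $i$, then $\CO(\fd)=0$.
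\end{lem}

\begin{proof}
The model, the group and the representation decompose as products. Evaluating $T\in\CO(\fd)$ on fixed test densities and vectors in all factors but the $i$th gives an equivariant generalized function on $M(\fd_i)$. If the two modules of some $\fd_i$ are not isomorphic, it follows that $T=0$. Otherwise $T$ is fixed by the involution of each factor. We may take $\delta=\bigoplus\delta_i$ and $J=\bigotimes J_i$, so $T^\sigma=T$, and again $T=0$.
\end{proof}

\subsection{Simple data}

\begin{lem}\label{complex}
Let $A$ be simple and complex, and regard $V_0,V_0'$ as spaces over $E'$. Then $H_A(V)=\U(V_0)$, and $Y\mapsto(\iota y^{-1}Y)|_{V_0}$ identifies $\fp_A(V)$ with $\fu(V_0)$. There is $q\in F'^\times$ such that $\CB$ is equivariantly identified with the set of isometries $qV_0\to V_0'$. If $q$ is a norm from $E'$, then $V\cong V'$, and after identifying them, $\CB$ contains an element of $A$.
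\end{lem}

\begin{proof}
The first two assertions follow from $V=V_0\oplus yV_0$. Since $s^*=s^\theta$, the element $s$ lies in the quadratic \'etale $F'$-algebra $F'[y]$, where it has norm one. By Hilbert's Theorem 90, $s=\gamma/\gamma^\theta$ with $\gamma\in F'[y]^\times$. Put $q=(\gamma\gamma^*)^{-1}$. An $A$-linear map $b$ lies in $\CB$ exactly when $a=b\gamma^{-1}$ is even and $a^*a=q$. If $q=zz^*$ with $z\in E'$, then $z^{-1}a$ is an isomorphism $V\to V'$. After identifying the two modules, $z\gamma\in\CB$.
\end{proof}

\begin{lem}\label{weyl}
Suppose that $V=V'$ and that $\CB$ contains an element $\gamma$ of $A$. Then $\CO(\fd)$ is isomorphic to the space of $H_A(V)$-invariant generalized functions $f$ on $\fp_A(V)\times V_0$ with
\[
 f(-\delta Y\delta,-\delta v)=-f(Y,v).
\]
The isomorphism preserves the support in the variable $Y$.
\end{lem}

\begin{proof}
Since $H_A(V')$ acts simply transitively on $\CB$, pull-back to $\{\gamma\}\times\fp_A(V)$ is a bijection onto the generalized functions equivariant under the diagonal subgroup. On this subgroup the characters $\chi_0,\chi_1$ cancel, so (W3) identifies $\Omega$ with $\CS(V_0)$. Finally,
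\[
 \sigma(\gamma,Y)=(\gamma,-\delta Y\delta),\qquad
 (\rho(v)J\phi',J\phi)=(\rho(-\delta v)\phi,\phi').\qedhere
\]
\end{proof}

\subsection{Harish-Chandra descent}

Let $\mathcal X$ be either a linear model or the set of all isometries between two graded spaces $V,V'$. In the latter case put $A=E$, let $H(V')\times H(V)$ act by translations, and put $\sigma(g)=\delta g^{-1}\delta$ when $V=V'$. In both cases define $\CO(\mathcal X)$ as in Definition \ref{obs}.

Let $\fd_1=(A_1,s,V,V')$ be a datum with $A_1\supset A$. If $V$ and $V'$ are isomorphic as graded $A_1$-modules, identify them by such an isomorphism.

\begin{lem}\label{descent}
Let $j$ be an equivariant rational map from $M(\fd_1)$ to $\mathcal X$ that commutes with $\sigma$ whenever $\sigma$ is defined on $M(\fd_1)$. Assume that at the points $(b,0)$, the map $j$ is regular and
\[
 H_A(V')\times H_A(V)\times M(\fd_1)\to\mathcal X
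\]
is submersive. If $\CO(\fd_1)=0$, then every $T\in\CO(\mathcal X)$ vanishes near $j(b,Y)$ for all nilpotent $Y$.
\end{lem}

\begin{proof}
The set of $Y$ at which regularity or submersivity fails does not depend on $b$. It is a closed subvariety, stable under the reductive group $H_{A_1}(V)$, and does not contain $0$. So it lies in the zero set of an invariant polynomial $P$ with $P(0)=1$. We have $P(Y)=1$ for nilpotent $Y$, since $0$ is in the closure of the orbit of $Y$. View $P$ as a function on $M(\fd_1)$, and replace it by $P\cdot(P\circ\sigma)$ if $\sigma$ is defined there.

By Lemma \ref{pull}, $j^*T$ is defined on $\{P\ne0\}$. Choose $\varphi\in C_c^\infty(F^\times)$ equal to $1$ near $1$. Since $1/P$ is bounded on the support of $\varphi\circ P$, the product $(\varphi\circ P)\,j^*T$ extends by zero to a tempered generalized function on $M(\fd_1)$. This extension lies in $\CO(\fd_1)$, so it vanishes. The assertion on supports in Lemma \ref{pull} finishes the proof.
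\end{proof}

\section{A vanishing result on the linear models}

\subsection{The main result}

\begin{thm}\label{main}
For every datum $\fd$, one has $\CO(\fd)=0$.
\end{thm}

We argue by induction on
\[
 \sdim\fd:=\dim_EV-\dim_EA .
\]
This number is non-negative and additive over the simple factors. By Lemma \ref{prod}, we may assume throughout this section that $\fd$ is simple and that the theorem holds for all data of smaller $\sdim$.

\subsection{Reduction to the null cone}

\begin{prp}\label{null}
If $(b,Y)$ lies in the support of an element of $\CO(\fd)$, then the semisimple part of $Y$ belongs to $A$. In particular, $Y$ is nilpotent if $A$ is real.
\end{prp}

\begin{proof}
Let $Y=Y_s+Y_n$ be the Jordan decomposition, and suppose that $Y_s\notin A$. Put $A_1=A[Y_s]$, and let it act on $V'$ through $b$. The operator $bY_sb^{-1}$ is odd, so $V'$ is a graded $A_1$-module.

If $A$ is complex, all simple factors of $A_1$ are complex. If $A=E$, they are all complex, except for a factor $E$ belonging to $\ker Y_s$. On a complex factor the two graded parts have equal dimensions, so the dimension condition passes to $\ker Y_s$. Thus $\fd_1=(A_1,s,V,V')$ is a datum, and it has smaller $\sdim$.

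Define $j(b_1,Y_1)=(b_1,Y_s+Y_1)$. This map commutes with $\sigma$, because $b_1$ commutes with $Y_s$ and $\delta Y_s\delta=-Y_s$. The submersivity required in Lemma \ref{descent} follows from
\[
 \fp_A(V)=[\fh_A(V),Y_s]\oplus\fp_{A_1}(V).
\]
So every element of $\CO(\fd)$ vanishes near $j(b,Y_n)=(b,Y)$.
\end{proof}

\subsection{Some facts on $\mathfrak{sl}_2$-triples}

Let $\{\mathbf h,\mathbf e,\mathbf f\}$ be an $\mathfrak{sl}_2$-triple in $\fu(V)$. We allow $V$ to be ungraded. In the graded case we require $\mathbf h$ to be even and $\mathbf e,\mathbf f$ to be odd. Every nilpotent element of $\fp(V)$ belongs to such a triple. Write $V(j)$ for the weight spaces, and $V[r]$ for the isotypic component of highest weight $r$. Let $\mathbf h(t)$, $t\in F^\times$, act on $V(j)$ by $t^j$.

\begin{lem}\label{forms}
Let $j\ge1$, and let $\ell$ be a linear form on $V(-j)$ that factors through the projection to one isotypic component. In the graded case, assume that $\ell$ also vanishes on $V_0(-j)$ or on $V_1(-j)$. Then there is $X\in\fu(V)$ of weight $2j$, commuting with $\mathbf e$, such that
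\[
 \la Xw,w'\ra=\ell(w)\overline{\ell(w')},\qquad w,w'\in V(-j).
\]
In the graded case, $X=\iota\mathbf e\xi$ for some $\xi\in\fp(V)$ commuting with $\mathbf e$. In particular $X$ is even.
\end{lem}

\begin{proof}
We may assume that $\ell\ne0$ and $V=V[r]$. The map sending $C\in\End_{\mathfrak{sl}_2}(V)$ to the form $\la\mathbf e^jCw,w'\ra$ is a bijection onto the sesquilinear forms on $V(-j)$. Let $X=\mathbf e^jC$ give the required form. That form is Hermitian, so $-X^*$ gives it as well. In the graded case so does $X^\theta$. By injectivity,
\[
 C^*=(-1)^{j+1}C,\qquad C^\theta=(-1)^jC,
\]
the second identity holding in the graded case. Take $\xi=\iota^{-1}\mathbf e^{j-1}C$.
\end{proof}

\begin{lem}\label{conj}
In the graded case, there is an even anti-isometry $\delta$ with $\delta^2=1$ that commutes with the triple.
\end{lem}

\begin{proof}
Write $V[r]=M_r\otimes_FL_r$, where $L_r$ is the irreducible $\mathfrak{sl}_2(F)$-module of highest weight $r$. Grade $M_r$ by the parity of the highest weight vectors. The Hermitian form $\iota^{-1}\la\,,\ra$ is the product of an invariant bilinear form on $L_r$ and a non-degenerate sesquilinear form on $M_r$.

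For even $r$, the latter is Hermitian and the graded parts of $M_r$ are orthogonal; choose orthogonal bases of them. For odd $r$, it is skew-Hermitian and the graded parts are isotropic and in duality; choose dual bases. In both cases the Gram matrix has entries in $F$. Let $\delta$ be conjugation with respect to the resulting $F$-structure on $V$.
\end{proof}

\subsection{Reduction within the null cone}

We prove parts (b) and (c) of Theorem \ref{D}. The induction hypothesis is not used here. The next lemma controls the exponents contributed by the twist.

\begin{lem}\label{expo}
Let $U=\bigoplus_jU(j)$ be a skew-Hermitian space in which $U(i)\perp U(j)$ unless $i+j=0$. Let $\mathbf h(t)$ act on $U(j)$ by $t^j$. Let $\fn=\bigoplus_{i>0}\fn(i)$ be a graded subspace of $\fu(U)$ with the following property:
\begin{equation}\label{aniso}
 \text{if $j>0$ and $0\ne w\in U(-j)$, then $\la Xw,w\ra\ne0$ for some $X\in\fn(2j)$.}
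\end{equation}
Let $\Lambda\in\omega_U^*$ be non-zero and invariant under $\exp\fn$. If $\Lambda(\mathbf h(t)\phi)=\zeta(t)\Lambda(\phi)$ for a character $\zeta$, then $|\zeta(t)|=|t|^c$ with $c\ge0$.
\end{lem}

\begin{proof}
We use induction on $\dim U$. Let $m$ be the highest weight. If $m=0$, then $c=0$. Otherwise put $U^\flat=U(m)^\perp/U(m)$, and use the mixed model
\[
 \omega_U=\CS(U(-m),\omega_{U^\flat})
\]
for the parabolic subgroup stabilizing $U(m)$.

For $X\in\fn(2m)$, the element $\exp X$ acts as multiplication by $\psi(c_0\la Xw,w\ra)$, where $c_0\in F^\times$ is a constant. By \eqref{aniso}, $\Lambda$ is supported at $w=0$. Let $k$ be its order there, with $k=0$ if $F$ is non-archimedean. On the functions whose derivatives of order less than $k$ vanish at $0$, it induces a non-zero functional on
\[
 \mathrm{Sym}^k(U(-m)^*)\otimes\omega_{U^\flat},
\]
where the first factor means polynomials of degree $k$ on the $F$-space $U(-m)$.

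Every element of $\exp\fn$ acts trivially on $U(m)$. It is therefore the product of its image in $\U(U^\flat)$ and an element of the unipotent radical. The unipotent radical acts as multiplication by operator-valued functions equal to $1$ at $w=0$. Hence $\exp\fn$ acts on the displayed space only through $\omega_{U^\flat}$. The element $\mathbf h(t)$ acts on it by its image in $\U(U^\flat)$, times a scalar of modulus $|t|^{m\dim_EU(m)+mk}$.

Fixing a suitable polynomial, we obtain a functional on $\omega_{U^\flat}$ that satisfies the hypotheses of the lemma for the image of $\fn$. Its exponent is $c-m\dim_EU(m)-mk$. This is non-negative by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}{\rm(b)} and {\rm(c)}]
In (b), identify $\fs$ with $\fp(V)$ and put $U=V_0\oplus V_1^-$. In (c), put $U=W\oplus(qW)^-$. By (W1), $\Omega$ is the restriction of $\omega_U$ to $R$, twisted by a unitary character. The Fourier transform is taken with respect to the quadratic form $Q(Y)=\tr(Y^2)$. Let $L$ be the space of equivariant $T$ such that $T$ and its Fourier transform are supported in the null cone. Suppose that $L\ne0$.

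We first find a non-zero $T\in L$ such that
\begin{equation}\label{homog}
 T(t^2Y;\Phi)=|t|^{2d}\,T(Y;\Phi),\qquad 2d\ge-\dim_F\fs .
\end{equation}
If $F$ is non-archimedean, apply the homogeneity theorem \cite[Section 5]{AG} to each $T(\,\cdot\,;\Phi)$. It states that a generalized function supported in $\{Q=0\}$ together with its Fourier transform satisfies \eqref{homog} with $2d=-\dim\fs$.

If $F=\R$, then $L$ is a module for the $\mathfrak{sl}_2$ spanned by $Q$, the Laplacian $\square$, and the operator $\mathcal H=\text{Euler}+\frac12\dim\fs$. By continuity, each element of $L$ and its Fourier transform have finite order, uniformly in $\Phi$. So $Q$ and $\square$ act locally nilpotently. Choose $T\ne0$ with $QT=0$ and $\square^kT=0$. Then
\[
 \mathcal H(\mathcal H-1)\cdots(\mathcal H-k+1)T=0 .
\]
Thus $\mathcal H$ has a non-negative eigenvalue on $L$, which gives \eqref{homog}.

Choose $\mathbf e$ in an orbit of maximal dimension in the support of $T$, and complete it to a triple. The normal space at $\mathbf e$ is $\fs^{\mathbf f}$. Let $-r_i\le0$ be the weights on it. Then
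\begin{equation}\label{ineq}
 \kappa:=\sum_i(r_i+2)>\dim_F\fs .
\end{equation}
Indeed, in (c) we have $\kappa=\dim\fs+\dim\fs^{\mathbf f}$. In (b), after extension of scalars to $E$, this is the inequality $\tr((2-\mathbf h)|_{\fs^{\mathbf f}})>2n^2$ for the pair $(\GL_{2n},\GL_n\times\GL_n)$. It holds for every nilpotent orbit; see \cite[Lemma 3.1]{JR}, \cite[Lemma 7.7.5]{AG} and \cite[Section 3.4]{CS}.

Apply Lemma \ref{bruhat} to $R\times F^\times$, with $t\in F^\times$ acting on $\fs$ by $t^2$. Take the derivatives $\partial^\alpha$ in a basis of weight vectors. The map $t^2\mathrm{Ad}(\mathbf h(t))^{-1}$ fixes $\mathbf e$, and has eigenvalues $t^{r_i+2}$ on the normal space. By \eqref{homog} and \eqref{ineq}, every non-zero $\Lambda_\alpha$ is an eigenfunctional of $\mathbf h(t)$ with exponent
\begin{equation}\label{neg}
 c=-2d-\kappa-\sum_i\alpha_i(r_i+2)<0 .
\end{equation}

Let $\fn$ be the part of positive weight in the centralizer of $\mathbf e$ in the Lie algebra of $R$. It raises weights on the normal space. Among the $\alpha$ with $\Lambda_\alpha\ne0$, choose one for which $\partial^\alpha$ has the lowest weight. Then $\Lambda_\alpha$ is invariant under $\exp\fn$.

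It remains to check \eqref{aniso}. Let $0\ne w\in U(-j)$, and let $\ell,X$ be as in Lemma \ref{forms}. In (b), we can choose $\ell$ with $\ell(w)\ne0$, and then $\la Xw,w\ra_U=\pm\Nm\ell(w)\ne0$. In (c), write $w=(w_1,w_2)$ and choose $\ell$ non-zero on $w_1$ or on $w_2$. Then
\[
 \la Xw,w\ra_U=\Nm\ell(w_1)-q\Nm\ell(w_2)\ne0,
\]
because $q$ is not a norm. So Lemma \ref{expo} gives $c\ge0$, contrary to \eqref{neg}.
\end{proof}

\subsection{The real datum with $s=1$}

Let $A=E$ and $s=1$. Then $V\cong V'$, and Lemma \ref{weyl} applies with $\gamma=1$. The element $(-1,1)$ of $H=H(V)$ acts by $-1$ on $\fp(V)\times V_0$. So $\CO(\fd)$ is identified with the space $\CO$ of $H$-invariant generalized functions on $\fp(V)\times V_0$ that change sign under
\[
 (Y,v)\mapsto(\delta Y\delta,\delta v).
\]
Thus Theorem \ref{main} for this datum is exactly Theorem \ref{D}(a).

\begin{prp}\label{padic}
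If $F$ is non-archimedean, then $\CO=0$.
\end{prp}

\begin{proof}
By Proposition \ref{null}, $Y$ is nilpotent on the support of every $f\in\CO$.

\emph{Step 1: $\la v,v\ra=0$ on the support.} Let $\la v,v\ra\ne0$, and choose $\delta$ with $\delta v=v$. Let $V^\circ$ be the orthogonal complement of $v$ in $V$, graded so that $V_1$ has degree $0$. The stabilizer of $v$ in $H$ is $H(V^\circ)$. Moreover $\fp(V)=\fp(V^\circ)\times V_1$, where the second coordinate of $Y$ is $Yv$. By induction, Theorem \ref{D}(a) holds for $V^\circ$. Witt's theorem, Frobenius reciprocity and the localization principle \cite{Be} now show that $f$ vanishes where $\la v,v\ra\ne0$.

\emph{Step 2: a further restriction on $v$.} For isotropic $v\in V_0$, put $P_vw=\iota\la w,v\ra v$. This operator is even and self-adjoint, and satisfies
\[
 P_v^2=0,\qquad P_vYP_v=0,\qquad\delta P_v\delta=P_{\delta v}.
\]
For $a\in F$, the map
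\[
 (Y,v)\mapsto\bigl((1+aP_v)Y(1+aP_v),v\bigr)=\bigl(Y+a(P_vY+YP_v),v\bigr)
\]
is therefore a homeomorphism of $\fp(V)\times\{v:\la v,v\ra=0\}$ commuting with $H$ and $\delta$. By Step 1, it acts on $\CO$.

Suppose that $\CO\ne0$. Among the nilpotent orbits that meet the projection of the support of some element of $\CO$, choose an orbit $O$ of maximal dimension. It is open in the union of these orbits. Fix $\mathbf e\in O$ and a triple containing it. Let $(\mathbf e,v)$ lie in the support of an element of $\CO$. For small $a$, the point $\mathbf e+a(P_v\mathbf e+\mathbf eP_v)$ lies in $O$. Hence $P_v\mathbf e+\mathbf eP_v$ is tangent to $O$, and is orthogonal to every $\xi\in\fp(V)$ commuting with $\mathbf e$. This says that $\la\mathbf e\xi v,v\ra=0$.

Let $v_{-j}$ be the component of $v$ of lowest weight, and suppose that $j>0$. For $\ell$ and $X=\iota\mathbf e\xi$ as in Lemma \ref{forms}, we get
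\[
 0=\la Xv,v\ra=\la Xv_{-j},v_{-j}\ra=\Nm\ell(v_{-j}).
\]
As $\ell$ is arbitrary, $v_{-j}=0$, which is absurd. Therefore $v\in V_0(\ge0)$.

\emph{Step 3: vanishing along $O$.} Take $\delta$ as in Lemma \ref{conj}. It fixes $\mathbf e$. By Frobenius reciprocity, the restriction of $f\in\CO$ to $O\times V_0$ corresponds to a distribution $\Lambda$ on $V_0$. This distribution changes sign under $\delta$, and transforms under the stabilizer of $\mathbf e$ in $H$ by a positive character.

The Fourier transform in $v$, for the quadratic form $\iota^{-1}\la v,v\ra$, preserves $\CO$. By Step 2, both $\Lambda$ and its Fourier transform are supported in $V_0(\ge0)$. So $\Lambda$ is invariant under translation by $V_0(>0)$. It is thus obtained from a distribution $\Lambda_0$ on $V_0(0)$ by integration along $V_0(>0)$.

The space $V_0(0)$ is the orthogonal sum of the non-degenerate $\delta$-stable spaces $V_0(0)\cap V[r]$. The product of their unitary groups embeds in the centralizer of the triple in $H$, and has no non-trivial positive character. Hence $\Lambda_0$ is invariant under this product. Apply Theorem \ref{agrs} to each factor, to generalized functions supported at $X=0$.  This shows that $\Lambda_0$ is fixed by $\delta$, so $\Lambda=0$. Thus every element of $\CO$ vanishes along $O\times V_0$, contrary to the choice of $O$.
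\end{proof}

\begin{prp}\label{real}
If $F=\R$, then $\CO=0$.
\end{prp}

\begin{proof}
Choose bases in which the forms on $V_0,V_1$ are multiples of diagonal sign matrices $\eta,\eta_1$, and let $\delta$ be complex conjugation. Write $x$ for the matrix of $Y|_{V_0}$, and put
\[
 y=\bar x^t,\qquad u=\bar v^t,\qquad X=yx,\qquad X'=y\eta_1x,\qquad Z=X-vu .
\]
The Gaussian $G=\exp(-\tr X-uv)$ is fixed by $\delta$ and by the standard maximal compact subgroup $K$ of $H$. Let $\xi=(\xi_0,\xi_1)$ be a pair of Hermitian matrices anticommuting with $\eta,\eta_1$. Then $\xi$ lies in the Lie algebra of $H$, and the derivative of $G$ along $\xi$ is $q_\xi G$, where
\[
 q_\xi=2\tr(\xi_0Z)-2\tr(\xi_1xy).
\]
Let $I\subset\C[x,y,v,u]$ be the ideal generated by the $q_\xi$.

\emph{Claim: $\delta$ acts trivially on $(\C[x,y,v,u]/I)^K$.}

Modulo $I$, the matrix $Z$ commutes with $\eta$, and $xy$ commutes with $\eta_1$. Hence
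\begin{equation}\label{rel}
 \eta^2=1,\qquad XX'=X'X,\qquad X'^2=X^2,\qquad X\eta-\eta X=vu\eta-\eta vu .
\end{equation}
By the first fundamental theorem for quivers \cite{LP}, the $K$-invariants are generated by the functions $\tr w$ and $uwv$, where $w$ is a word in $\eta,X,X'$. On these functions $\delta$ acts by reversing $w$. Assume that all invariants of degree less than $n$ are fixed. In degree $n$, write $\equiv$ for congruence modulo fixed elements. Products of two invariants of positive degree are $\equiv0$.

By \eqref{rel}, interchanging adjacent letters $X,\eta$ changes $uwv$ by such products. So $uwv\equiv uX^jw_0v$, where $w_0$ is an alternating word in $\eta,X'$. Put $p=uX^jw_0v$. If $w_0$ is a palindrome, then $\delta p=uw_0X^jv\equiv p$. The difference $p-\delta p$ is then both fixed and negated by $\delta$, so $p$ is fixed.

Otherwise $w_0$ is $(\eta X')^k$ or $(X'\eta)^k$. In this case
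\[
 \tr(w_0X^{j+1})-\tr(w_0Z^{j+1})=\sum_{i=0}^juX^{j-i}w_0Z^iv\equiv(j+1)p .
\]
The first trace is fixed, because $X$ commutes with $X'$ and the trace is cyclic. The second is fixed, because $Z$ commutes with $\eta$. So $p$ is fixed again.

Finally, interchanging $X,\eta$ in $\tr w$ changes it by functions of the type $uw'v$, which have just been treated. Thus $\tr w\equiv\tr(X^jw_0)$. The last trace is fixed, by cyclicity if $w_0$ is a palindrome, and as above otherwise. This proves the claim.

Let $f\in\CO$. We show by induction on $\deg P$ that $f(PG)=0$ for every polynomial $P$. By averaging, we may assume that $P$ is homogeneous, $K$-invariant and negated by $\delta$. The claim gives $P=\sum q_{\xi_i}P_i$ with $\deg P_i=\deg P-2$. Since $f$ annihilates the derivative of $P_iG$ along $\xi_i$,
\[
 f(PG)=-\sum_if\bigl((\xi_iP_i)G\bigr)=0 .
\]
The functions $PG$ are dense in the Schwartz space, so $f=0$.
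\end{proof}

\subsection{Proof of Theorem \ref{main}}

The case $A=E$, $s=1$ is settled by Propositions \ref{padic} and \ref{real}. If $A$ is complex and the element $q$ of Lemma \ref{complex} is a norm, apply Lemma \ref{weyl} and Theorem \ref{agrs}. This covers all cases where $E'$ is not a field.

Suppose that $A$ is complex, $q$ is not a norm, and $V_0$ is a line over $E'$. Then $V_0'\cong qV_0$ is not isometric to $V_0$. The diagonal subgroup $E'^1$ acts trivially on $M(\fd)$. By (W1), it acts on $\omega(V)$ and $\omega(V')$ by the Weil representations of these two lines, twisted by one and the same character. By (W4), there is no non-zero equivariant generalized function.

Two cases remain.
\begin{itemize}
\item $A=E$ and $s=-1$. Put $\mathfrak z=0$ and $\fs=\fp(V)$.
\item $A$ is complex, $q$ is not a norm, and $\dim_{E'}V_0\ge2$. Write $\fp_A(V)=\fu(V_0)=\mathfrak z\oplus\fs$, where $\mathfrak z$ is the center and $\fs=\mathfrak{su}(V_0)$.
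\end{itemize}
The group, and $\sigma$ when it is defined, act linearly on the fibers of $M(\fd)\to\CB$. They preserve $\mathfrak z$, $\fs$ and the trace form. So the partial Fourier transform along $\fs$ preserves $\CO(\fd)$. By Proposition \ref{null}, the $\fs$-component of $Y$ is nilpotent on the support of every element of $\CO(\fd)$.

Let $T\in\CO(\fd)$. Pull it back to the fiber over some $b\in\CB$, and integrate against a test density on $\mathfrak z$. We obtain a generalized function on $\fs$, equivariant under the stabilizer $\{(bhb^{-1},h)\}\cong H_A(V)$ of $b$. It and its Fourier transform are supported in the null cone.

In the first case, $b$ identifies $V_1$ with $V_0'$, and this function vanishes by Theorem \ref{D}(b). In the second case, $b$ identifies $qV_0$ with $V_0'$, and it vanishes by Theorem \ref{D}(c) for $E'/F'$. Hence $T=0$. This completes the induction, and proves Theorems \ref{main} and \ref{D}.

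\section{Proof of Theorem \ref{C}}

Let $V,V'$ be graded spaces with $\dim V_0=\dim V_0'$, and let $\mathcal X$ be the set of isometries $V\to V'$. Theorem \ref{C} follows from the equality $\CO(\mathcal X)=0$, which we now prove.

Put $c(Y)=(1+Y)(1-Y)^{-1}$. Let $g\in\mathcal X$, and take the Jordan decomposition
\[
 (g^\theta)^{-1}g=su
\]
in $\U(V)$. The involution $\theta$ inverts the left side, so it inverts $s$ and $u$. There is a unique nilpotent $Y\in\fu(V)$ with $u=c(Y)^2$. It is odd and commutes with $s$. Then $b:=gc(Y)^{-1}$ satisfies $b=b^\theta s$.

Put $A_1=E[s]$, and let it act on $V'$ through $b$. Since $(b\alpha b^{-1})^\theta=b\alpha^\theta b^{-1}$ for $\alpha\in A_1$, both $V$ and $V'$ are graded $A_1$-modules. On a real factor of $A_1$ we have $s=\pm1$, so that factor is $E$.

On every complex factor, and on the factor where $s=1$, the summands of $V_0$ and $V_0'$ have equal dimensions. The same therefore holds on the factor where $s=-1$. There $b$ is odd, so the summands of $V_0$ and $V_1$ have equal dimensions. Thus $\fd_1=(A_1,s,V,V')$ is a datum.

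Consider the equivariant rational map
\[
 j:M(\fd_1)\dashrightarrow\mathcal X,\qquad j(b_1,Y_1)=b_1c(Y_1).
\]
It commutes with $\sigma$, since
\[
 \delta\bigl(b_1c(Y_1)\bigr)^{-1}\delta=\delta b_1^{-1}\delta\cdot c(-\delta b_1Y_1b_1^{-1}\delta).
\]
Identify the tangent space of $\mathcal X$ at $b_1$ with $\fu(V)$. The tangent space of the orbit is $\fh(V)+b_1^{-1}\fh(V')b_1$. Its orthogonal complement for the trace form consists of the odd $Y_1$ for which $b_1Y_1b_1^{-1}$ is odd. As $b_1=b_1^\theta s$, this complement is $\fp_{A_1}(V)$. The trace form is non-degenerate on it, because $s$ is semisimple. This gives the submersivity required in Lemma \ref{descent}.

By Theorem \ref{main}, $\CO(\fd_1)=0$. So every element of $\CO(\mathcal X)$ vanishes near $j(b,Y)=g$. Since $g$ was arbitrary, Theorem \ref{C} is proved, and with it Theorem \ref{B}.

\section{Proof of Theorem \ref{A}}

Put $m=\dim W$. For a Hermitian space $V$ of dimension $m$, let $\Theta_V$ be the Weil representation of $\U(W)\times\U(V)$, with both splitting characters equal to $\mu^m$. Every irreducible representation of $\U(W)$ has a non-zero theta lift to some such $V$. For non-archimedean $F$ this follows from the conservation relations \cite{SZ2}. For $F=\R$ it is proved in \cite{Pa}, and holds for the smooth correspondence by \cite{BS}. So there are $V$, an irreducible representation $\tau$ of $\U(V)$, and a $\U(V)$-invariant, $\U(W)$-equivariant map
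\[
 \Theta_V\wot\tau\to\pi
\]
with dense image. Fix these data, independently of $\beta$. Composition gives an embedding
\begin{equation}\label{emb}
 \Hom_{S_\beta}(\pi\wot\overline{\nu_\beta},\chi\circ\det)\hookrightarrow
 \Hom_{S_\beta\times\U(V)}(\Theta_V\wot\tau\wot\overline{\nu_\beta},\chi\circ\det),
\end{equation}
where $\U(V)$ acts trivially on the target character.

Use the mixed model $\Theta_V=\CS(\Hom_E(X,V),\Theta_0)$. Here $\Theta_0$ is the Weil representation of $\U(W_0)\times\U(V)$, which is a character if $W_0=0$. Let $\beta_x$ be the pull-back of the form of $V$ by $x\in\Hom_E(X,V)$. With the usual normalization of $\psi_\beta$,
\begin{align*}
 (z\phi)(x)&=\psi_{\beta_x}(z)\phi(x),&&z\in Z,\\
 (a\phi)(x)&=\mu^m(\det a)|\det a|_E^{m/2}\phi(xa),&&a\in\GL(X),\\
 (g\phi)(x)&=\Theta_0(g)\phi(g^{-1}x),&&g\in\U(V).
\end{align*}
The group $N$ acts on the value $\phi(x)$ by the Heisenberg operators of $x(X)\otimes W_0$.

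Take a functional in the right side of \eqref{emb}. By equivariance under $Z$, it is supported on
\[
 \Sigma_\beta=\{x:\beta_x=\beta\}.
\]
If $F=\R$, it is moreover annihilated by the equations of $\Sigma_\beta$. The map $x\mapsto\beta_x$ is submersive along $\Sigma_\beta$, so the functional has no transverse derivatives. By Witt's theorem, $\Sigma_\beta$ is empty or a single $\U(V)$-orbit. In the first case the functional is zero.

In the second case, fix a point of $\Sigma_\beta$ and write $V=B\oplus B^\perp$. The stabilizer of this point in $\U(B)\times\U(V)$ is isomorphic to $\U(B)\times\U(B^\perp)$. By Lemma \ref{pull}, the functional is determined by a functional on
\[
 \Theta_0\wot\tau\wot\overline{\nu_\beta}.
\]
The latter is invariant under $N$. It transforms under $\U(B)\times\U(B^\perp)$ by characters of the two determinants, and these characters do not depend on $\beta$.

If $W_0=0$, this is a functional on $\tau\wot\overline{\omega_B}$. It is of the kind counted in Theorem \ref{B}, with $V_0=B$ and with $\psi,\mu$ replaced by their inverses.

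If $\dim W_0=1$, then $\Theta_0$ is a fixed twist of
\[
 \omega_{B\otimes W_0}\wot\omega_{B^\perp\otimes W_0},
\]
and $N$ acts on the first factor as it does on $\nu_\beta$. By (W3), an $N$-invariant functional factors through the pairing of $\omega_{B\otimes W_0}$ with $\overline{\nu_\beta}$. This pairing is $\U(B)$-invariant. What remains is a functional on $\tau\wot\omega_{B^\perp\otimes W_0}$ of the kind counted in Theorem \ref{B}, with $V_0=B^\perp\otimes W_0$.

In both cases, Witt's cancellation theorem shows that non-isometric forms $\beta$ lead to non-isometric spaces $V_0$. The sum in Theorem \ref{A} is therefore bounded by a sum as in Theorem \ref{B} for the single representation $\tau$. Hence it is at most one.

\end{document}
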